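\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\numberwithin{equation}{section}

\def\CP{\mathbb{CP}_2}
\def\R{\mathbb R}
\def\Q{\mathbb Q}
\def\cS{\mathcal S}
\def\Dir{\mathbf D}
\def\Ric{\mathrm{Ric}}
\def\tr{\mathrm{tr}}
\def\<{\langle}
\def\>{\rangle}

\title{Scalar Curvature and Obstructed Connected Sums\\ of Self-Dual 4-Manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Kalafat proved that two self-dual 4-manifolds of positive scalar curvature have a connected sum of the same kind, provided that their deformation obstructions vanish. We remove the vanishing hypothesis at the cost of an explicit number of $\CP$ summands, about one for every two obstructions. No extra summand is needed if each manifold has nonzero signature and at most one obstruction. We also determine which pairs can be glued to positive metrics with the help of such summands: each member must be either positive, or scalar-flat and not locally K\"ahler.

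A spectral sequence shows that the leading term of the gluing obstruction has a zero which survives perturbation. The first variation of the curvature along the Ricci flow then lets us control the sign of the scalar curvature in the scalar-flat case.
\end{abstract}

\section{Introduction}

On an oriented Riemannian 4-manifold $(M,g)$, the splitting $\Lambda^2=\Lambda^+\oplus\Lambda^-$ puts the curvature operator in the form
$$\mathcal R=\begin{pmatrix}W_++\frac{s}{12}&B^*\\ B&A\end{pmatrix},\qquad A=W_-+\frac{s}{12}.$$
Here $s$ is the scalar curvature, $W_\pm$ are the halves of the Weyl tensor, and $B:\Lambda^+\to\Lambda^-$ represents the trace-free Ricci tensor. The metric is \emph{self-dual} if $W_-=0$. It then has a twistor space $Z$ \cite{AHS}, and for compact $M$ its deformation obstructions are counted by
$$h(M)=\dim H^2(Z,\mathcal O(TZ)).$$
A conformal class is called \emph{positive}, \emph{scalar-flat} or \emph{negative} according to the sign of its Yamabe constant $Y$.

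Donaldson and Friedman \cite{DF} constructed self-dual metrics on the connected sum of two manifolds with $h=0$. Using a method of LeBrun \cite{L04}, Kalafat found the sign of these metrics for positive summands.

\medskip\noindent{\bf Theorem} (Kalafat \cite{K}). \emph{If $M_1$ and $M_2$ are compact, self-dual and positive, and $h(M_1)=h(M_2)=0$, then the Donaldson-Friedman classes on $M_1\#M_2$ with small gluing parameter are positive.}\medskip

A conjecture attributed to Singer says that positivity implies $h=0$. Gover and Gursky \cite{GG} proved this implication when $2\chi-3\tau\geq -Y^2/24\pi^2$, a condition which bounds the Betti numbers. We neither assume nor prove the conjecture. When $h\neq0$, gluing leads to a finite system of equations \cite{DF,KS}, which Donaldson and Friedman solved for sums of K3 surfaces with copies of $\CP$. Taubes \cite{T} showed that every compact oriented 4-manifold becomes self-dual after enough copies of $\CP$ are added. His theorem does not control the scalar curvature.

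Our aim is to weaken both hypotheses of Kalafat's theorem while keeping count of the summands that are added. The count is an integer $\nu(M)$, defined in \S\ref{sbal}, with
$$\nu(M)\leq\min\{h,\ \lceil h/2\rceil+4\},\qquad h=h(M).$$
The obstructions can be viewed as tensor fields on $M$, and $\nu(M)=\lceil h/2\rceil$ unless two independent ones are proportional at every point. The technical result, our Balancing Theorem (\ref{balance}), says that $\nu(M)$ necks in general position can be scaled and rotated so that their obstructions cancel in a stable way.

We say that a metric is \emph{locally K\"ahler} if its universal cover has a nonzero parallel section of $\Lambda^-$. A sequence of conformal classes \emph{degenerates to $g_1$ and $g_2$} if suitable representatives, pulled back by embeddings, converge to $g_i$ in $C^2$ on compact subsets of $M_i$ minus a finite set. The main theorem has no cohomological hypothesis.

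\medskip\noindent{\bf Theorem \ref{main}.} \emph{For compact connected self-dual 4-manifolds $(M_1,g_1)$ and $(M_2,g_2)$ the following are equivalent.}
\begin{enumerate}
\item[(i)] \emph{For some $k$, the manifold $M_1\#M_2\#k\CP$ has positive self-dual classes degenerating to $g_1$ and $g_2$.}
\item[(ii)] \emph{Each $[g_i]$ is positive, or contains a scalar-flat metric which is not locally K\"ahler.}
\end{enumerate}
\emph{In that case (i) holds for every $k\geq k_1+k_2$, where $k_i=\nu(M_i)$ for a positive summand and $k_i=h(M_i)+1$ for a scalar-flat one.}\medskip

For example, an unobstructed scalar-flat manifold which is not locally K\"ahler becomes positive after a single $\CP$ is added. For positive summands the connecting neck can take over part of the work.

\medskip\noindent{\bf Theorem \ref{neck}.} \emph{Let $M_1,M_2$ be compact, connected, self-dual and positive. If one of them has $h>0$, assume that the other is not conformally flat. Then there are positive self-dual classes degenerating to the given metrics on}
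\begin{enumerate}
\item[(a)] \emph{$M_1\#M_2\#k\CP$, for every $k\geq\sum_i\max\{\nu(M_i)-1,0\}$;}
\item[(b)] \emph{$M_1\#M_2\#l(S^1\times S^3)$, for every $l\geq\max\{h(M_1),h(M_2),1\}-1$.}
\end{enumerate}

So $M_1\#M_2$ itself is positive and self-dual if each summand has $h\leq1$, or has $h=2$ with obstructions that are not everywhere proportional. The case $h=0$ is the existence statement in Kalafat's theorem. Corollary \ref{topbound} bounds the required $k$ by Betti numbers and Yamabe constants alone. We have not been able to decide whether $k=0$ works for every pair of positive summands, and we do not claim that our counts are optimal.

In \S\ref{sobs} and \S\ref{sglue} we study the obstruction space and the obstructed gluing construction. The Balancing Theorem is proved in \S\ref{sleray}--\S\ref{sbal}. Scalar-flat summands are treated in \S\ref{sflat}, and the sign of the scalar curvature is determined in \S\ref{ssign}.

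\section{Self-Dual Manifolds and the Obstruction Space}\label{sobs}

Let $(M,g)$ be compact, connected and self-dual. Let $\cS$ be the bundle of trace-free symmetric endomorphisms of $\Lambda^-$, with the trace inner product. Write $D$ for the linearization of $W_-$, acting on symmetric 2-tensors. It annihilates Lie derivatives of $g$, and $DD^*$ is elliptic. The \emph{obstruction space}
$$H=\ker D^*\subset\Gamma(\cS)$$
is conformally invariant, with a suitable weight, and has dimension $h(M)$. See \cite{KS,GG} and \cite[\S8]{L04} for these facts.

We always take $s$ to be constant \cite{LP}. The metric then satisfies an analytic elliptic system in harmonic coordinates \cite{TV}. Hence $g$ and the elements of $H$ are real analytic. The same system shows that a self-dual conformal class of regularity $C^{6}$ is smooth in suitable coordinates.

We use unprimed indices for the local spin bundle $\mathbb V_-$, so that $\cS\otimes\mathbb C=S^4\mathbb V_-$. For $U\in\Gamma(\cS)$ let $V=\delta U$ be the divergence, $V_{A'BCD}=\nabla^A_{A'}U_{ABCD}$. Let $\Dir$ be the twisted Dirac operator acting on one unprimed index of $V$. Up to a constant, $(D^*U)_{ij}=\nabla^k\nabla^lU_{ikjl}+\frac12\Ric^{kl}U_{ikjl}$. If trace-free symmetric tensors are identified with maps $\Lambda^+\to\Lambda^-$, this reads
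\begin{equation}\label{adj}
D^*U=c_1\Dir V+c_2\,UB
\end{equation}
with universal constants and $c_1\neq0$.

\begin{lem}[Weitzenb\"ock Formulas]\label{weitz}
Suppose that $s\geq0$. There are universal constants $c,C$ such that
\begin{enumerate}
\item[(a)] $\nabla^*\nabla U+\frac s2U=c\,\delta^*V$;
\item[(b)] $\nabla^{B'}_EB_{A'B'CD}=0$; in particular the curvature of $\Lambda^-$ is divergence free;
\item[(c)] $2\|\nabla V\|_{L^2}^2\leq3\|\Dir V\|_{L^2}^2+Cs\|V\|_{L^2}^2$.
\end{enumerate}
\end{lem}

\begin{proof}
Part (a) is the usual Weitzenb\"ock formula on $\cS$ when $W_-=0$. Part (b) is the second Bianchi identity for $W_-=0$ and constant $s$.

For (c), regard $V$ as a section of $\mathbb V_+\otimes\mathbb V_-^{\otimes3}$ and number the factors $0,1,2,3$. The Dirac operator $\Dir_a$ of the factor $a$ satisfies
$$\Dir_a^*\Dir_a=\nabla^*\nabla+\frac s4+\sum_{b\neq a}K_{ab},$$
where $K_{ab}$ is a fixed multiple of $\sum R_{ijkl}(e_ie_j)^{(a)}(e_ke_l)^{(b)}$. The pair symmetry of the curvature gives $K_{ab}=K_{ba}$. For $a,b\geq1$ this operator involves only $A=s/12$. Since $V$ is symmetric in its last three factors, the terms $\<K_{0b}V,V\>$ are all equal. They therefore cancel in
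$$3\|\Dir_1V\|^2-\|\Dir_0V\|^2=2\|\nabla V\|^2+O(s)\|V\|^2.\qedhere$$
\end{proof}

As a first application we bound $h$. The eigenvalue count is that of Li and Yau \cite{LY}, used on a vector bundle as in \cite{BB}.

\begin{prop}\label{hbound}
There is a universal $C$ such that $h\leq C(1+\tau+b_1)/Y^2$ for every positive $M$.
\end{prop}

\begin{proof}
Take a Yamabe minimizer of volume one, so that $s=Y$, and put $\rho=|\Ric|\geq s/2$. Let $U\in H$. By (\ref{adj}), $\Dir V$ is a constant multiple of $UB$. Integrating by parts and using Lemma \ref{weitz}(b), we get
$$\|\Dir V\|^2=\mathrm{const}\int\<V,\Dir^*(UB)\>\leq C\int\rho|\nabla U|^2.$$
By (c), $\|\nabla V\|^2$ obeys the same kind of bound. Integrating (a) against $U$ gives $s\|U\|^2\leq C\|\nabla U\|^2$. Hence $U\mapsto\nabla U$ is injective, and by (a) again $\|\nabla^*\nabla U\|^2\leq C\int\rho|\nabla U|^2$. The curvature of $\cS$ is divergence free and bounded by $C\rho$, so commuting derivatives gives
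$$\|\nabla\nabla U\|^2\leq\|\nabla^*\nabla U\|^2+C\int\rho|\nabla U|^2.$$
Thus $\mathcal L=\rho^{-1}(6\nabla^*\nabla+s)$, acting on $T^*M\otimes\cS$ with the measure $d\mu=\rho\,dv$, has at least $h$ eigenvalues below a universal constant $C_1$.

Let $\mathcal L_0$ be the same operator on functions, with heat kernel $K_z(x,y)$, and let $\theta(z)=\iint K_z^2\,d\mu\,d\mu$. Heat kernel domination \cite{HSU} says that $\tr\,e^{-2z\mathcal L}\leq20\,\theta(z)$, where 20 is the rank of the bundle. The Yamabe inequality gives
$$-\theta'\geq2YJ,\qquad J=\int\|K_z(x,\cdot)\|^2_{L^4(dv)}\,d\mu(x).$$
Write $K^2\rho=(K^4)^{1/3}(K\rho^{3/2})^{2/3}$ and apply H\"older's inequality in each variable:
$$\theta\leq J^{2/3}\,\|e^{-z\mathcal L_0}\rho^{1/2}\|_{L^2(\mu)}^{2/3}\leq J^{2/3}\Big(\int\rho^2dv\Big)^{1/3}.$$
Integrating the resulting differential inequality yields $\theta(z)\leq(Yz)^{-2}\int\rho^2dv$. With $z=1/C_1$ we obtain $h\leq CY^{-2}\int\rho^2dv$.

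Finally, $b_-=0$ by the Bochner formula, and $Y^2\leq384\pi^2$ by Aubin's inequality \cite{LP}. The Gauss-Bonnet and signature formulas then give
$$\int\rho^2dv=\frac{Y^2}3+8\pi^2(\tau+4b_1-4)\leq8\pi^2(\tau+4b_1+12).\qedhere$$
\end{proof}

\section{The Obstructed Donaldson-Friedman Construction}\label{sglue}

The reduction of gluing to a finite system, and the appearance of the Weyl curvature in its leading term, go back to \cite{DF}. Analytic treatments are in \cite{F,KS,AV}, and approximate metrics with matched expansions are used in \cite{GV}. We need estimates which are uniform for necks of very different sizes, so we give a proof.

Let $(X,g)$ be compact and self-dual but possibly disconnected. Its obstruction space $H$ is the sum of those of the components. Choose distinct points $x_\alpha$, grouped in pairs $e=\{\alpha,\bar\alpha\}$, and let $X^*$ be their complement. After multiplying $g$ by a constant, we have disjoint oriented charts $|x|<2$ about these points in which
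$$g=g_E+q_\alpha+O(|x|^3).$$
Here $g_E$ is Euclidean and $q_\alpha$ has homogeneous quadratic coefficients. Let $r$ be a smooth function on $X^*$ which equals $|x|$ for $|x|\leq1$ and lies in $[1,2]$ elsewhere. Fix a cut-off function $\chi(r)$, equal to 1 for $r\leq\frac12$ and to 0 for $r\geq1$.

The gluing data of $e$ are a small number $t_e>0$ and an orientation-reversing orthogonal map $R_\alpha=R_{\bar\alpha}^{-1}$. Remove the balls $r\leq t_e$ and identify the annuli $t_e<r<1$ by
$$y=\iota(x)=t_eR_\alpha x/|x|^2.$$
The middle of this neck is the sphere $r=a=\sqrt{t_e}$. On the glued manifold we use on each side of the middle the function $r$ of that side. Define $\beta_\alpha$, whose coefficients are homogeneous of degree $-2$, by
$$\iota^*(|y|^{-2}q_{\bar\alpha})=t_e^2|x|^{-2}\beta_\alpha.$$
A subscript $E$ will denote an operator of the Euclidean metric. Self-duality gives $D_Eq_{\bar\alpha}=0$, so conformal invariance gives $D_E\beta_\alpha=0$ away from the origin. With $\eta=1-\chi(r/4a)$, put
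$$g^0=g_E+q_\alpha+\eta\,(g-g_E-q_\alpha)+t_e^2\chi\beta_\alpha\qquad(a\leq r\leq1),$$
and put $g^0=g$, $\eta=1$ elsewhere. The metrics $r^{-2}g^0$ of the two sides agree near the middle. They define a smooth metric with uniformly bounded geometry.

Let $\gamma=5/4$. For a perturbation $w$ of $g^0$, let $\|w\|$ be the supremum of $r^\gamma$ times the $C^{6,1/2}$ norm of $r^{-2}w$ on unit balls of $r^{-2}g^0$. For a Weyl-type tensor $f$, written with one upper index, define $\|f\|$ in the same way from the $C^{4,1/2}$ norms of $f$. Thus $|\nabla^jw|_g\leq C\|w\|r^{-\gamma-j}$ and $|f|_g\leq C\|f\|r^{-2-\gamma}$. The same norms are used on $X^*$.

On $\CP$, where $h=0$ \cite{DF}, we use a metric conformal to the Fubini-Study metric which in the affine ball $|y|<2$ equals
$$g_E+|y|^2|dy|^2-|\bar y\cdot dy|^2.$$
If $x_{\bar\alpha}$ is the center of this ball, then $R_\alpha$ pulls back the complex structure to one with a unit K\"ahler form $\omega\in\Lambda^-_{x_\alpha}$. The metric $g_E+t_e^2\beta_\alpha$ has K\"ahler potential $|x|^2+t_e^2\log|x|^2$. This is the scalar-flat Burns metric on $\CP$ minus a point \cite{L88}. We say that $\CP$ is \emph{attached at $(x_\alpha,\omega)$}.

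Let $A'$ and $s'$ be the linearizations of $A$ and $s$. We use $A'=D+s'/12$ only at metrics with $A=0$.

\begin{lem}[Residues]\label{residue}
Let $u=\sum m_e\chi\beta_\alpha+u_1$ on $X^*$, where $u_1$ is $C^2$ and $O(r^{-\gamma})$. Let $L$ be $D$ or $A'$, let $\Theta$ be smooth with $L^*\Theta=0$, and put $\zeta_\epsilon=1-\chi(r/\epsilon)$. Then
$$\lim_{\epsilon\to0}\int\zeta_\epsilon\<Lu,\Theta\>=-\sum_\alpha m_e\,\mathrm{res}_\alpha\Theta,$$
where $\mathrm{res}_\alpha\Theta$ is the value of the distribution $L_E\beta_\alpha$ on $\chi\Theta(x_\alpha)$. For $L=D$,
$$\mathrm{res}_\alpha\Theta=c_0\<\Theta(x_\alpha),R_\alpha^*W_+(x_{\bar\alpha})\>$$
with a universal $c_0\neq0$. If $\CP$ is attached at $(x_\alpha,\omega)$, then $\mathrm{res}_\alpha\Theta=\pi^2\<\Theta\omega,\omega\>$ for either operator.
\end{lem}

\begin{proof}
The integral equals $\int\<u,L^*(\zeta_\epsilon\Theta)\>$. The second factor is supported where $\epsilon/2\leq r\leq\epsilon$. There it has size $O(\epsilon^{-2})$ and equals $L_E^*(\zeta_\epsilon\Theta(x_\alpha))+O(\epsilon^{-1})$. So $u_1$ contributes $O(\epsilon^{2-\gamma})$, and the limit follows from the homogeneity of $\beta_\alpha$.

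For $L=D$, the residue defines an $SO(4)$-equivariant linear map from $S^2\R^4\otimes S^2\R^4$, which contains $R_\alpha^*q_{\bar\alpha}$, to $S^2_0\Lambda^-$. This representation occurs just once in the tensor product. By Schur's lemma the map is a multiple $c_0$ of the linearized $W_-$.

A K\"ahler metric has $A=\frac s4\,\omega\otimes\omega$. Changing the Euclidean potential by $\varphi$ gives $s'=-\frac14\Delta^2\varphi$, and by linearity this holds for distributions. For $\varphi=\log|x|^2$ we find $A_E'\beta_\alpha=\pi^2\delta_0\,\omega\otimes\omega$, where $\delta_0$ is the Dirac mass. This proves the last claim and shows that $c_0\neq0$.
\end{proof}

\begin{thm}[Gluing]\label{glue}
Fix $T>0$ and a smooth $\xi\in\ker D$ whose 1-jet vanishes at each $x_\alpha$. For small $t$ and all gluing data with $t^3\leq t_e\leq Tt$, there are $\lambda\in H^*$ and a conformal class
$$g_t=g^0+t^2\eta\xi+w,\qquad\|w\|\leq C_0t^2,$$
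with $C_0$ independent of $\xi$, such that:
\begin{enumerate}
\item[(a)] $\lambda$ is continuous in the gluing data, and $g_t$ is self-dual if $\lambda=0$.
\item[(b)] Put $m_e=t_e^2/t^2$. As $t\to0$, uniformly in the data,
$$t^{-2}\lambda=\Phi+o(1),\qquad\Phi(U)=c_0\sum_\alpha m_e\<U(x_\alpha),R_\alpha^*W_+(x_{\bar\alpha})\>.$$
\item[(c)] A sequence with $\lambda=0$ and $t\to0$ has a subsequence along which $m_e$ and $R_\alpha$ converge and $t^{-2}(g_t-g)$ converges in $C^2_{loc}(X^*)$ to
$$u=\xi+\sum m_e\chi\beta_\alpha+w_\infty,\qquad\|w_\infty\|\leq C_0,\quad Du=0.$$
\end{enumerate}
\end{thm}

\begin{proof}
Let $\mathcal F(w)$ be the projection of $W_-(g^0+w)$ to the bundle $\cS$ of $g^0$. For small $w$ it vanishes exactly when $g^0+w$ is self-dual. Write $\mathcal F(w)=\mathcal F(0)+D_0w+\mathcal N(w)$.

\begin{enumerate}
\item \textbf{The error terms.} For $r\geq4a$ we have $D(\chi\beta_\alpha)=O(r^{-2})$. Measured in $r^{-2}g^0$, the tensor $\mathcal F(0)$ is therefore $O(t_e^2+t_e^4r^{-4})=O(t^2)$ there. For $a\leq r\leq4a$ the terms linear in $q_\alpha$ and $\beta_\alpha$ vanish, and what remains is $O(a^3)$. Since $a^{3+\gamma}=t_e^{17/8}$, we get $\|\mathcal F(0)\|\leq Ct^2$. Also $r^{-\gamma}\leq t^{-15/8}$. So for perturbations of norm $O(t^2)$,
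$$\|\mathcal N(w)-\mathcal N(w')\|\leq Ct^{-15/8}(\|w\|+\|w'\|)\,\|w-w'\|.$$
Finally $\xi=O(r^2)$ and $D\xi=0$ give $\|D_0(\eta\xi)\|\to0$.

\item \textbf{The linear equation on $X$.} For a section $f$ of $\cS$ define $\pi f\in H^*$ by $\pi f(U)=\int\<f,U\>$. Choose a linear $\sigma:H^*\to C_c^\infty(X^*,\cS)$ with $\pi\sigma=1$. If $G$ is the Green's operator of $DD^*$, then $w_1=D^*G(f-\sigma\pi f)$ solves
$$Dw_1+\sigma\pi f=f.$$
The operator $D^*G$ is pseudodifferential of order $-2$, so its kernel has $j$-th derivatives $O(d(x,y)^{-2-j})$. As $0<\gamma<2$,
$$\int d(x,y)^{-2}r(y)^{-2-\gamma}dy\leq Cr(x)^{-\gamma}.$$
Together with scaled Schauder estimates this gives $\|w_1\|\leq C\|f\|$.

Suppose that $f$ vanishes on each ball $r\leq a/2$. The kernel bounds give $|\nabla^jw_1|\leq C\|f\|a^{-\gamma-j}$ for $r\leq a/4$. Any 1-jet of a symmetric tensor at $x_\alpha$ is that of the Lie derivative of $g$ along a vector field with linear and quadratic coefficients. Choose this field linearly in the 1-jet of $w_1$, cut it off by $\chi(4r/a)$, and subtract its Lie derivative from $w_1$. The result $w_2$ solves the same equation, has $\|w_2\|\leq C\|f\|$, and satisfies
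\begin{equation}\label{decay}
r^j|\nabla^jw_2|\leq C\|f\|a^{-\gamma}(r/a)^2\qquad(r\leq a/8).
\end{equation}

\item \textbf{The linear equation on the sum.} Given $f$ on the glued manifold, split it by a partition of unity across the annuli $a/2<|x|<2a$. Project the pieces to the bundle $\cS$ of $g$, obtaining a section $f_X$ on $X$. Apply step 2 to $f_X$ and multiply $w_2$ by $1-\chi(r/\epsilon a)$, for a small fixed $\epsilon$. Transfer the result to the glued manifold by means of $r^{-2}w_2$, adding the overlapping pieces, and call it $Pf$.

Beyond the middle of a neck the allowed size $|y|^{-\gamma}$ equals $a^{-\gamma}(|x|/a)^\gamma$. By (\ref{decay}), $P$ is uniformly bounded and the cut-off creates an error of norm at most $C\epsilon^{2-\gamma}\|f\|$. On the regions used, the metrics $r^{-2}g^0$ and $r^{-2}g$ differ by $o(1)$ with all derivatives. Hence
$$D_0Pf+\sigma\pi f_X=f+\mathcal Ef,\qquad\|\mathcal E\|\leq C\epsilon^{2-\gamma}+o(1),$$
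where $\sigma$ is now projected to the bundle $\cS$ of $g^0$. Fix $\epsilon$ so that $\|\mathcal E\|\leq1/4$ for small $t$.

\item \textbf{The nonlinear equation.} Put $w=Pf$ and $\lambda=\pi f_X$. The equation
\begin{equation}\label{ext}
\mathcal F(t^2\eta\xi+w)+\sigma\lambda=0
\end{equation}
becomes
$$f=-\mathcal F(0)-t^2D_0(\eta\xi)-\mathcal Ef-\mathcal N(t^2\eta\xi+Pf).$$
By step 1, the right side is a contraction of a ball $\|f\|\leq Ct^2$ when $t$ is small. Only the threshold for $t$ depends on $\xi$.

For fixed $t$, identify the manifolds of nearby gluing data by a smooth family of diffeomorphisms. If the data converge, a subsequence of the fixed points converges in $C^{4,1/4}$ to a fixed point in the same ball. That fixed point is unique, so $\lambda$ is continuous. This proves (a).

\item \textbf{The limit.} Take any sequence of data with $t\to0$. Along a subsequence, $m_e$, $R_\alpha$ and $t^{-2}\lambda$ converge, and $t^{-2}w$ converges in $C^6_{loc}(X^*)$. Dividing (\ref{ext}) by $t^2$ gives $Du+\sigma(\lim t^{-2}\lambda)=0$, with $u$ as in (c). Pair this with $\zeta_\epsilon U$ for $U\in H$. Lemma \ref{residue} gives $\lim t^{-2}\lambda=\Phi$. This proves (b) and (c).\qedhere
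\end{enumerate}
\end{proof}

We call $m_e$ the \emph{mass} of the neck.

\section{Essential Maps and the Leray Spectral Sequence}\label{sleray}

We need a zero of $\Phi$ which survives the error term in Theorem \ref{glue}(b). Let $\mathcal V$ be a real vector space of dimension $d$. A continuous map $\Phi:\mathcal P\to\mathcal V$ is \emph{essential} if there is a rational singular $d$-chain $\Gamma$ such that $\Phi$ has no zero on $\partial\Gamma$ and
$$\Phi_*\Gamma\neq0\in H_d(\mathcal V,\mathcal V-0;\Q).$$
Every continuous map close enough to $\Phi$ on the compact support $|\Gamma|$ has the same property, and so has a zero in $|\Gamma|$. Products of essential maps are essential, by the cross product. So are pull-backs to finite covers, by the transfer.

The next proposition detects essential maps through the sets where their linear combinations are positive. This is Agrachev's method for systems of quadratic equations \cite{AL}.

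\begin{prop}\label{leray}
Let $H$ be a finite dimensional vector space. For $1\leq j\leq\nu$ let $F_j$ be a closed connected oriented manifold with $H_1(F_j;\Q)=0$, and let $\phi_j:F_j\to H^*$ be continuous. Assume:
\begin{enumerate}
\item[(1)] for each $U\in H$, the function $\<\phi_j,U\>$ is identically zero or is positive on a nonempty connected set and nowhere else;
\item[(2)] for each $I\subset\{1,\dots,\nu\}$, the space $H_I=\{U:\<\phi_j,U\>\equiv0\text{ for }j\in I\}$ has dimension at most $2(\nu-|I|)$.
\end{enumerate}
Then $\Phi=\sum m_j\phi_j$ is essential on $\mathcal P=\prod F_j\times(0,\infty)^\nu$.
\end{prop}

\begin{proof}
We may assume $d=\dim H>0$. Let $S$ be the unit sphere of $H$, let $F=\prod F_j$, and let $N=\dim F$. Consider the compact set
$$K=\{(U,X)\in S\times F:\<\phi_j(X_j),U\>\leq0\text{ for all }j\}.$$
We use \v Cech cohomology with rational coefficients, and claim that $H^N(K)=0$.

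The fiber of $p:K\to S$ over $U$ is a product of sets $K_j\subset F_j$. If $\<\phi_j,U\>\not\equiv0$, then $H_i(F_j,F_j-K_j)=0$ for $i=0,1$, by (1) and $H_1(F_j)=0$. By duality, $K_j$ has no cohomology above degree $\dim F_j-2$. Let $I$ be the set of the remaining indices. By the K\"unneth formula, the stalk of $R^qp_*\Q$ at $U$ vanishes unless $q\leq N-2(\nu-|I|)$. In that case (2) gives $\dim H_I\leq N-q$.

So $R^qp_*\Q$ is supported on a finite union of spheres of dimension less than $N-q$. All the terms $E_2^{N-q,q}=H^{N-q}(S,R^qp_*\Q)$ of the Leray spectral sequence vanish, which proves the claim.

Let $\Omega$ be the complement of $K$. Duality gives $H_{d-1}(S\times F,\Omega)=0$, so some cycle $z$ in $\Omega$ is homologous to $S\times\{\text{point}\}$. At each point of $\Omega$, the masses for which $\<\Phi,U\>>0$ form a nonempty open convex set. A partition of unity selects such masses continuously, giving a map $b:\Omega\to\mathcal P$. Identify $H^*$ with $H$. Then $\Phi\circ b$ is homotopic in $H-0$ to the projection onto $S$, so it has degree one on $z$. On the other hand $b_*z$ bounds in $\mathcal P$, because $\mathcal P\simeq F$. Any chain that it bounds will serve as $\Gamma$.
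\end{proof}

\section{Balancing Theorem}\label{sbal}

Let $F$ be the manifold of ordered triples of orthogonal lines in $\R^3$. It is a quotient of $S^3$ by the quaternion group, so it is oriented and $H_1(F;\Q)=0$. Fix three real numbers with sum zero, not all zero. For $X\in F$, let $W(X)$ be the symmetric matrix with these eigenvalues on the lines of $X$.

\begin{lem}\label{flag}
For a trace-free symmetric $Q\neq0$, the function $\<Q,W(X)\>$ on $F$ has a nonempty connected positive set. The same holds on $F\times F$ for a sum of two such functions, one of which may be zero.
\end{lem}

\begin{proof}
The function has mean zero and is not identically zero, since the trace-free symmetric matrices form an irreducible representation. So the positive set is nonempty. Each of its components contains a local maximum. It suffices to show that local maxima are global and form a connected set, a property which passes to sums on $F\times F$.

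The map from $F$ to the conjugacy class of $W$ is a bundle with connected fibers, so we may work on that class. At a critical point, $W$ commutes with $Q$. Let $w_i,q_i$ be their eigenvalues in a common basis. At a local maximum, rotations in the coordinate planes show that $(q_i-q_j)(w_i-w_j)\geq0$. The matrices with this property form one orbit of the stabilizer of $Q$ in $O(3)$. Every component of the stabilizer contains a diagonal matrix of signs, which fixes $W$. Hence the orbit is connected.
\end{proof}

Now let $M$ be compact, connected and self-dual, and let $H'$ be a subspace of its obstruction space. Define
$$n(i)=\min_{p_1,\dots,p_i\in M}\dim\{U\in H':U(p_1)=\dots=U(p_i)=0\}.$$
Let $\nu(H')$ be the least integer $\nu\geq0$ such that
\begin{equation}\label{nu}
n(i)\leq2(\nu-i)\qquad\text{for }0\leq i\leq\nu,
\end{equation}
and put $\nu(M)=\nu(H)$. Every larger $\nu$ satisfies (\ref{nu}) as well.

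\begin{lem}\label{count}
If $d=\dim H'$, then $n(i)\leq\max\{d-i,0\}$ and $\nu(H')\leq\min\{d,\lceil d/2\rceil+4\}$. If no two independent elements of $H'$ are everywhere proportional, then $\nu(H')=\lceil d/2\rceil$.
\end{lem}

\begin{proof}
A suitable new point lowers any positive dimension by at least one. This gives $n(i)\leq\max\{d-i,0\}$ and $\nu(H')\leq d$. It lowers the dimension by at least two, unless the remaining subspace $H''$ has values of rank at most one at every point.

We claim that such an $H''$ has dimension at most 9. Choose $U_1\in H''$ and $p$ with $U_1(p)\neq0$. Near $p$, each element of $H''$ is $fU_1$ with $f$ analytic. The lowest Taylor term $f_0$ of $f$ satisfies $D_E^*(f_0U_1(p))=0$. This says that the trace-free Hessian of $f_0$, as a map $\Lambda^+\to\Lambda^-$, has its image in $\ker U_1(p)$. A nonzero trace-free matrix has rank at least two, so that kernel lies in a line $\R\omega$. The Hessian is therefore Hermitian for the complex structure of $\omega$. Hence $f_0$ is a real combination of $1,z_i,\bar z_i,z_i\bar z_j$, and these combinations form a space of dimension 9. Filtering $H''$ by order of vanishing at $p$ proves the claim.

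The quantity $2i+n(i)$ starts at $d$. It does not increase at a step with $n(i)\geq10$, and increases by at most one at a step with $1\leq n(i)\leq9$. So it is at most $d+8$ while $n(i)>0$, which gives the second bound. Without proportional pairs it is at most $d$ while $n(i)>0$.
\end{proof}

\begin{thm}[Balancing Theorem]\label{balance}
Let $\nu\geq\nu(H')$. There is a dense open set of tuples $(p_1,\dots,p_\nu)\in M^\nu$ with the following property. Identify each $\Lambda^-_{p_j}$ with $\R^3$, and define $W_j(X)$ from any nonzero trace-free triple of eigenvalues. Then the map
$$F^\nu\times(0,\infty)^\nu\to H'^*,\qquad(X,m)\mapsto\Big(U\mapsto\sum m_j\<U(p_j),W_j(X_j)\>\Big)$$
is essential. So is its restriction to $m_1=1$.
\end{thm}

\begin{proof}
By analyticity, the minimum $n(i)$ is attained on a dense open subset of $M^i$. Take the tuples all of whose subtuples attain the minimum. Lemma \ref{flag} and (\ref{nu}) verify the two hypotheses of Proposition \ref{leray}. Rescaling all the masses together does not change whether the map vanishes, so $\Gamma$ can be deformed into $m_1=1$.
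\end{proof}

To apply this to Theorem \ref{glue}, note that $R_\alpha$ induces isometries $\Lambda^+_{x_{\bar\alpha}}\to\Lambda^-_{x_\alpha}$ and $\Lambda^+_{x_\alpha}\to\Lambda^-_{x_{\bar\alpha}}$. They vary independently, since $SO(4)\to SO(3)\times SO(3)$ is a double cover. Applying them to fixed eigenlines of $W_+$ exhibits the space of maps $R_\alpha$ as a finite cover of $F\times F$, with one factor for each end of the neck.

\section{Characterization of the Scalar-Flat Summands}\label{sflat}

In this section $(M,g)$ is compact, connected, self-dual and scalar-flat, so that $A=0$. The first lemma is a twisted form of the familiar obstruction $b_->0$.

\begin{lem}\label{kahler}
If $g$ is locally K\"ahler, then no compact connected sum $M\#N$ has a positive self-dual metric.
\end{lem}

\begin{proof}
The parallel forms on the universal cover span a flat orthogonal subbundle $\mathcal K\subset\Lambda^-$. Its inclusion is a closed anti-self-dual $\mathcal K$-valued 2-form $\vartheta$, and $\int\<\vartheta\wedge\vartheta\>$ is negative. Change $\vartheta$ by an exact form so that it vanishes on a ball. Then $\mathcal K$ and $\vartheta$ extend over $M\#N$, with the same integral. For any metric there, the harmonic representative has a nonzero anti-self-dual part, which is itself harmonic. If $W_-=0$, this part is annihilated by $\nabla^*\nabla+s/3$. That is impossible when $s>0$.
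\end{proof}

Recall that $\int s'(\xi)=-\int\<\Ric,\xi\>$ for smooth $\xi$. The following dichotomy is in the spirit of the Ricci flow rigidity arguments of \cite{H,MW}.

\begin{prop}\label{dich}
If $g$ is not locally K\"ahler, then one of the following holds.
\begin{enumerate}
\item[(I)] There is $\xi\in\ker D$ with $\int s'(\xi)>0$.
\item[(II)] There is $U_0\in\Gamma(\cS)$ such that $\Xi=1+U_0$ satisfies $A'^*\Xi=0$, and every nonzero element of $\widehat H=H\oplus\R\Xi$ has a negative eigenvalue at some point.
\end{enumerate}
\end{prop}

\begin{proof}
Suppose that (I) fails. Then $\Ric$ is orthogonal to $\ker D$, so $\frac14\Ric=D^*U_0$ for some $U_0$. For every smooth $\xi$,
$$\int\<\Xi,A'\xi\>=\frac14\int s'(\xi)+\int\<U_0,D\xi\>=0.$$
A nonzero element of $\widehat H$ with nonpositive trace clearly has a negative eigenvalue somewhere. We may change $U_0$ by any element of $H$. So it remains to show that $\Xi\geq0$ forces $g$ to be locally K\"ahler.

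Under the Ricci flow, $\partial_tA=\Delta A+A^2+2A^\#+BB^*$ in Hamilton's normalization \cite{H}, where $A^\#$ is the cofactor matrix. Since $A=0$, it follows that $A'(\Ric)$ is a nonzero constant multiple of $BB^*$. Taking $\xi=\Ric$ above gives $\int\tr(\Xi BB^*)=0$. If $\Xi\geq0$, then $\Xi B=0$, that is, $U_0B=-B$.

Let $V=\delta U_0$. Equation (\ref{adj}) now makes $\Dir V$ a constant multiple of $B$. But $\Dir^*B=0$ by Lemma \ref{weitz}(b), so $\Dir V=0$. Part (c) of that lemma gives $\nabla V=0$, and part (a) then gives $\nabla U_0=0$. If $U_0\neq0$, it has a simple eigenvalue, whose eigenline is parallel. If $U_0=0$, then $B=0$ and $\Lambda^-$ is flat. In both cases $g$ is locally K\"ahler.
\end{proof}

\begin{prop}\label{config}
In case (II), one can attach at most $h(M)+1$ copies of $\CP$ at distinct points $p_j$ so that
$$\Phi(U)=\pi^2\sum m_j\<U(p_j)\omega_j,\omega_j\>,\qquad U\in H,$$
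is essential, by means of a chain $\Gamma$ on whose support $\sum m_j\<\Xi(p_j)\omega_j,\omega_j\>$ is negative.
\end{prop}

\begin{proof}
Consider the functionals $\Theta\mapsto\<\Theta(p)\omega,\omega\>$ on $\widehat H$. By (II) they lie in no closed half-space through the origin, so they generate $\widehat H^*$ as a convex cone. Let $\ell$ vanish on $H$ and take the value $-1$ on $\Xi$. By Carath\'eodory's theorem,
$$\ell=\sum_{j=1}^nm_j\ell_j,\qquad m_j>0,$$
with linearly independent functionals $\ell_j$ of this kind. Their restrictions to $H$ span a space $L$ of dimension $n-1$. Its annihilator $H'\subset H$ has dimension $h+1-n$.

The Balancing Theorem provides at most $h+1-n$ further copies of $\CP$, and a chain $\Gamma'$ on which their contribution $\Phi'$ is essential as a map to $H'^*=H^*/L$. Multiply their masses by a small $\kappa>0$. Vary the first $n$ masses over a small $(n-1)$-ball on which $\pi^2\sum m_j\ell_j|_H$ is a coordinate $\mu\in L$ centered at zero. On the product of this ball with $\Gamma'$, we have $\Phi=\mu+\kappa\Phi'$.

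Choose a splitting $H^*=L\oplus H'^*$. For small $\kappa$, the $L$-component of $\kappa\Phi'$ can be deformed to zero without creating a zero on the boundary. So $\Phi$ is essential. The last sum in the statement stays close to $-1$. Both properties persist when the points are moved slightly to make them distinct.
\end{proof}

\section{The Sign of the Scalar Curvature}\label{ssign}

Let $X$ consist of $M_1$, $M_2$ and some copies of $\CP$, where $M_i$ has constant scalar curvature $s_i\geq0$. Each $\CP$ is attached to $M_1$ or $M_2$ by one neck, with mass in a fixed compact subset of $(0,\infty)$. All other necks join $M_1$ to $M_2$. Let $t_0$ be the largest parameter $t_e$ among these, and require $t_0=t^3$ if some $s_i$ is zero.

Joyce \cite{J} determined the sign for connected sums in which the metrics are unchanged away from the necks. We use the same two models for the necks. For a scalar-flat summand, however, the correction which restores self-duality contributes to the leading term.

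\begin{prop}\label{sign}
Consider a convergent sequence of self-dual classes as in Theorem \ref{glue}(c). Suppose that $\int_{M_i\cap X^*}s'(u)>0$ whenever $s_i=0$. Then the classes are eventually positive.
\end{prop}

\begin{proof}
\begin{enumerate}
\item \textbf{A representative.} On the part coming from $M_i$ take $\hat g=g_t$, except near a neck joining $M_1$ to $M_2$, where we take $\hat g=(1+t_e\chi/r^2)^2g_t$. This is smooth across the middle, because $r+t_e/r$ is invariant under $\iota$. On a copy of $\CP$, multiply $g_t$ by the factor which turns $g$ into the Burns metric $g_E+t_e^2\beta_\alpha$. Near the neck this factor is $t_e^2|y|^{-4}$, so $\hat g$ is smooth there too.

Cut along the middles of the necks joining $M_1$ to $M_2$, and call the two pieces $\widehat M_i$. Put $\varrho=r$ on the part coming from $M_i$, and $\varrho=t_e/r$ on each $\CP$. In the annuli about a point of $M_i$, $\varrho=|x|$ and $\hat g$ is uniformly equivalent to $g_E$.

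\item \textbf{Its scalar curvature.} We claim that on $\widehat M_i$
\begin{equation}\label{sest}
|\hat s-s_i|\leq C\,(t^2\varrho^{-2-\gamma}+t_0\varrho^{-2}).
\end{equation}
The terms $w$ and $t^2\eta\xi$ contribute $O(t^2r^{-\gamma}\varrho^{-2})$, and $r\geq\varrho$. Cutting off the cubic terms of $g$ contributes $O(a)$ where $a\leq r\leq4a$, and $a^{3+\gamma}\leq Ct^2$.

At a neck joining $M_1$ to $M_2$, the term $t_e^2\chi\beta_\alpha$ contributes $O(t_e^2r^{-4})=O(t_er^{-2})$. The function $r^{-2}$ is harmonic for $g_E$, and $g_t-g_E=O(r^2+t^2r^{-\gamma})$ with its scaled derivatives. So the conformal factor contributes $O(t_er^{-2}+t^2r^{-2-\gamma})$.

At a $\CP$ neck the Burns metric is scalar-flat. Away from the origin $s_E'(\beta_\alpha)=0$, while $s_E'(q_\alpha)=s_i$. The remaining terms are $O(t_e^2\varrho^{-2}+t_e^4\varrho^{-6})$ for $\varrho\geq a$, and $O(t_e^2\varrho^{-2}+\varrho^2)$ for $2t_e\leq\varrho\leq a$. They are $O(1)$ for $\varrho\leq2t_e$. All three bounds are $O(t_e^2\varrho^{-2})$. This proves (\ref{sest}).

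Since $\varrho\geq t^{3/2}$ for small $t$, we conclude that $\varrho^2|\hat s-s_i|\to0$ uniformly. If $s_i=0$, then $|\hat s|\leq Ct^2\varrho^{-2-\gamma}$. The integral of $\varrho^{-2-\gamma}$ over $\varrho\leq\epsilon$ is $O(\epsilon^{2-\gamma})$. Hence
\begin{equation}\label{total}
\int_{\widehat M_i}|\hat s|\leq Ct^2,\qquad t^{-2}\int_{\widehat M_i}\hat s\longrightarrow\int s'(u)>0.
\end{equation}

\item \textbf{A Hardy inequality.} For a function $v$ on $\widehat M_i$, let $\bar v$ be its mean over the fixed region $\{r\geq1\}\subset M_i$. Then, uniformly in $t$,
\begin{equation}\label{hardy}
\int_{\widehat M_i}\varrho^{-2}(v-\bar v)^2\leq C\int_{\widehat M_i}|\nabla v|^2.
\end{equation}
On the fixed region this is the Poincar\'e inequality. On the annuli it follows from the trace theorem and the radial inequality
$$\int_b^1f^2r\,dr\leq f(1)^2+\int_b^1f'^2r^3\,dr,$$
which is obtained by integrating by parts. On the region $\varrho\leq2t_e$ of a $\CP$, it follows from the rescaled Poincar\'e inequality and the bound on the annulus $t_e\leq\varrho\leq2t_e$.

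\item \textbf{Conclusion.} Let $\mathcal Q_i(v)=\int_{\widehat M_i}6|\nabla v|^2+\hat sv^2$. If $s_i>0$, steps 2 and 3 give
$$\mathcal Q_i(v)\geq(6-o(1))\|\nabla v\|^2+(s_i-o(1))\|v\|^2.$$
If $s_i=0$, write $v=\bar v+v_0$. Then $\int|\hat s|v_0^2\leq o(1)\|\nabla v\|^2$ by (\ref{hardy}). The Cauchy-Schwarz inequality and (\ref{total}) give $|\int\hat sv_0|\leq o(1)\,t\|\nabla v\|$. So for some $c>0$,
$$\mathcal Q_i(v)\geq(6-o(1))\|\nabla v\|^2+ct^2\bar v^2-o(1)\,t|\bar v|\,\|\nabla v\|.$$
In both cases $\mathcal Q_i$ is eventually positive definite. Adding $\mathcal Q_1$ and $\mathcal Q_2$ shows that the Yamabe Laplacian of $\hat g$ is positive.\qedhere
\end{enumerate}
\end{proof}

\begin{thm}\label{main}
For compact connected self-dual 4-manifolds $(M_1,g_1)$ and $(M_2,g_2)$ the following are equivalent.
\begin{enumerate}
\item[(i)] For some $k$, the manifold $M_1\#M_2\#k\CP$ has positive self-dual classes degenerating to $g_1$ and $g_2$.
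\item[(ii)] Each $[g_i]$ is positive, or contains a scalar-flat metric which is not locally K\"ahler.
\end{enumerate}
In that case (i) holds for every $k\geq k_1+k_2$, where $k_i=\nu(M_i)$ for a positive summand and $k_i=h(M_i)+1$ for a scalar-flat one.
\end{thm}

\begin{proof}
Assume (i). If $[g_i]$ were negative, some function would have negative Yamabe energy. Points have zero capacity, so we could take it to vanish near any given finite set. Its energy would stay negative for the approximating metrics, a contradiction. Lemma \ref{kahler} excludes the scalar-flat locally K\"ahler case. This gives (ii).

Assume (ii). If $M_i$ is positive, or is in case (I) of Proposition \ref{dich}, attach $\nu(M_i)$ copies of $\CP$ as in the Balancing Theorem. In case (II) use Proposition \ref{config}. At most $k_i$ copies are used on $M_i$. The product of the two chains is a chain $\Gamma$ on which $\Phi$ is essential.

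Attach further copies with small fixed masses until there are $k$. This preserves essentiality and the strict inequality of Proposition \ref{config}. Join $M_1$ to $M_2$ by one neck with $t_e=t^3$, whose mass tends to zero. For any admissible $\xi$ and all small $t$, Theorem \ref{glue}(a),(b) now give a zero of $\lambda$ in $|\Gamma|$. We obtain self-dual classes degenerating to $g_1$ and $g_2$, and we pass to a subsequence with limit $u$.

It remains to check the hypothesis of Proposition \ref{sign} on a scalar-flat $M_i$. In case (II) take $\xi=0$ on $M_i$. Since $Du=0$ and $\tr\,\Xi=3$, Lemma \ref{residue} gives
$$\int s'(u)=4\int\<\Xi,A'u\>=-4\pi^2\sum m_j\<\Xi(p_j)\omega_j,\omega_j\>>0.$$

In case (I) choose $\xi\in\ker D$ with $\int s'(\xi)>0$. Adding a Lie derivative of $g$ makes its 1-jets vanish at the gluing points and does not change $s'(\xi)$. We have $|s'(u-\xi)|\leq Cr^{-2-\gamma}$, where $C$ is independent of $\xi$ because $C_0$ is. This bound is integrable. So if we start with a large enough multiple of $\xi$, then $\int s'(u)>0$.
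\end{proof}

\begin{thm}\label{neck}
Let $M_1,M_2$ be compact, connected, self-dual and positive. If one of them has $h>0$, assume that the other is not conformally flat. Then there are positive self-dual classes degenerating to the given metrics on
\begin{enumerate}
\item[(a)] $M_1\#M_2\#k\CP$, for every $k\geq\sum_i\max\{\nu(M_i)-1,0\}$;
\item[(b)] $M_1\#M_2\#l(S^1\times S^3)$, for every $l\geq\max\{h(M_1),h(M_2),1\}-1$.
\end{enumerate}
\end{thm}

\begin{proof}
By Theorem \ref{glue} with $\xi=0$ and Proposition \ref{sign}, it suffices to make $\Phi$ essential. On a summand which is not conformally flat, we put the ends of the connecting necks in the open set where $W_+\neq0$.

For (a), apply the Balancing Theorem on each summand with $h>0$. Use the first point for the connecting neck, of mass one, and attach copies of $\CP$ at the other $\nu(M_i)-1$ points. The two ends of the neck rotate independently. Hence $\Phi$ is the pull-back to a finite cover of a product of essential maps. Any further copies of $\CP$ are given small masses.

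For (b), join the summands by $\nu=l+1$ necks. Choose the ends on each $M_i$ so that all subtuples attain the minima in the definition of $n$. Apply Proposition \ref{leray} to the sum of the two obstruction spaces, with $F_j=F\times F$. Hypothesis (1) follows from Lemma \ref{flag}. Hypothesis (2) follows from Lemma \ref{count}, since
$$\dim H_I\leq\sum_{i=1}^2\max\{h(M_i)-|I|,0\}\leq2(\nu-|I|).\qedhere$$
\end{proof}

By the signature formula, a compact self-dual manifold is conformally flat exactly when $\tau=0$. So the extra assumption in Theorem \ref{neck} holds whenever both signatures are nonzero. Finally, Theorem \ref{main} and Proposition \ref{hbound} give a count which does not mention the twistor spaces.

\begin{cor}\label{topbound}
There is a universal constant $C$ with the following property. If $M_1,M_2$ are compact connected self-dual 4-manifolds with Yamabe constants $Y_i>0$, then $M_1\#M_2\#k\CP$ has a self-dual metric of positive scalar curvature for every
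$$k\geq C\sum_{i=1}^2\frac{1+\tau(M_i)+b_1(M_i)}{Y_i^2}.$$
\end{cor}

\end{document}
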